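\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\J}{\mathbb J}
\newcommand{\X}{\mathbf X}
\newcommand{\W}{\mathbf W}
\newcommand{\RR}{\mathbf R}
\newcommand{\G}{\mathbf G}
\newcommand{\B}{\mathbf B}
\newcommand{\HH}{\mathbf H}
\newcommand{\one}{\mathbf 1}
\newcommand{\ve}{\varepsilon}
\newcommand{\Cond}{{\bf (C0)}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\Pb}{\mathbb P}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Optimal local semicircle law]{Optimal Bounds in the Local Semicircle Law for Wigner Ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
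\keywords{Random matrices, local semicircle law, Stieltjes transform, heavy tails, delocalization, rate of convergence}

\begin{abstract}
Let $\X$ be a real symmetric $n\times n$ matrix whose upper triangular entries are independent, centered and of variance one. We bound the $L^p$ distance between the Stieltjes transform of the spectral distribution of $n^{-1/2}\X$ and that of the semicircle law, for every $p\ge1$ and every point $u+iv$ of the upper half-plane. Up to a constant, the bound is $(nv)^{-1}$ times $p/\log(1+p)$ under four moments, times $\sqrt p+p/\log n$ under $4+\delta$ moments, and times $\sqrt p$ for sub-Gaussian entries. None of these factors can be improved. For entries with finite variance only, we prove a local law in the bulk down to the scale $1/n$, with an additional error $L=\E X_{11}^2\min(1,X_{11}^2/n)$ that is also optimal. As applications we obtain the rate $L+n^{-1}\log n$ in the Kolmogorov distance and optimal delocalization of bulk eigenvectors.
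\end{abstract}
\maketitle

\section{Introduction and main result}

Let $\X=[X_{jk}]_{j,k=1}^n$ be a real symmetric matrix whose entries on and above the diagonal are independent, with mean zero and variance one. Put $\W:=n^{-1/2}\X$ and let $F_n$ be the empirical distribution function of the eigenvalues of $\W$. By the theorem of Wigner~\cite{W} and its extensions, $F_n$ approaches the distribution function $G_{sc}$ with density $\frac1{2\pi}\sqrt{(4-\lambda^2)_+}$. The two distributions are compared on the scale $v$ around a point $u$ through their Stieltjes transforms at $z=u+iv$, $v>0$:
$$
m_n(z):=\frac1n\Tr(\W-z)^{-1},\qquad s(z):=\int\frac{dG_{sc}(\lambda)}{\lambda-z},\qquad \Lambda_n(z):=m_n(z)-s(z).
$$

The \emph{local semicircle law} says that $\Lambda_n(z)$ is of order $(nv)^{-1}$. Up to slowly growing factors, it is due to Erd\H os, Schlein, Yau, Yin and Knowles \cite{ESY,EYY,EKYY}; see also Lee and Yin \cite{LY}. For sub-Gaussian entries, Cacciapuoti, Maltsev and Schlein \cite{CMS} removed these factors from each fixed moment. For i.i.d.\ entries with $4+\delta$ moments, G\"otze, Naumov, Tikhomirov and Timushev \cite[Theorem 1.1]{GNTT} proved that
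\begin{equation}\label{old}
\|\Lambda_n(z)\|_p\le\frac{Cp}{nv}\qquad\text{for } 1\le p\le A_1\log n,\quad A_0n^{-1}\log n\le v\le V,\quad |u|\le2+v,
\end{equation}
and that the same holds for $\im\Lambda_n$ when $u$ is bounded. They left the case $\delta=0$ open. G\"otze, Naumov and Tikhomirov \cite{GNT} later obtained \eqref{old} for $v\ge A_0n^{-1}\log^2n$ under four moments and the extra hypothesis $|X_{jk}|\le\sqrt n/\log^3n$. Without that hypothesis their bound is $C(nv)^{-1}\log^{12}n$. Under $2+\epsilon$ moments, Aggarwal \cite{A} proved a local law in the bulk with error $((nv)^{-1/2}+n^{-c\epsilon})\log^Cn$, for matrices with a more general variance profile.

On mesoscopic scales $nv\Lambda_n(z)$ is asymptotically Gaussian \cite{HK}, so the best factor one can hope for in \eqref{old} is $\sqrt p$. Bourgade, Mody and Pain \cite{BMP} attained it for $\beta$-ensembles. It is therefore natural to ask whether four moments give $\|\Lambda_n(z)\|_p\le C\sqrt p/(nv)$, and what remains true with fewer moments. We show that the answer to the first question is no, find the correct factor under each of the usual moment assumptions, and treat entries with finite variance only.

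We work under the following conditions $\Cond$:
\begin{itemize}
\item $X_{jk}$, $1\le j\le k\le n$, are independent real random variables, and $n\ge2$;
\item $\E X_{jk}=0$ and $\E X_{jk}^2=1$;
\item $\E|X_{jk}|\ge a$ for some $a>0$.
\end{itemize}
The laws may depend on $j$, $k$ and $n$. The last condition excludes sparse matrices. It is automatic for i.i.d.\ entries with a fixed law, and it holds with $a=\mu_4^{-1/2}$, where $\mu_q:=\max_{j,k}\E|X_{jk}|^q$. The tails of the entries are measured by
$$
\mu:=\max_{j,k}\E X_{jk}^2\min(X_{jk}^2,n),\qquad L:=\mu/n.
$$
We have $3/4\le\mu\le\min(\mu_4,n)$. For any fixed law of unit variance, $L\to0$ as $n\to\infty$.

\subsection{Main result}

\begin{theorem}\label{main}
Assume $\Cond$. The following bounds hold for all $p\ge1$, $u\in\mathbb R$ and $v>0$.

\noindent $(i)$ With $C$ depending on $a$ only,
$$
\|\Lambda_n(z)\|_p\le\frac C{nv}\Big(\mu+\frac p{\log(2+p/\mu)}\Big).
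$$
In particular, if $\mu_4<\infty$, then $\|\Lambda_n(z)\|_p\le\dfrac{C(\mu_4)}{nv}\,\dfrac p{\log(1+p)}$.

\noindent $(ii)$ If $\mu_{4+\delta}<\infty$ for some $\delta>0$, then, with $C$ depending on $\delta$ and $\mu_{4+\delta}$,
$$
\|\Lambda_n(z)\|_p\le\frac C{nv}\Big(\sqrt p+\frac p{\log n}\Big).
$$
$(iii)$ If $\E\exp(X_{jk}^2/D^2)\le2$ for all $j,k$, then $\|\Lambda_n(z)\|_p\le C(D)\sqrt p/(nv)$.
\end{theorem}

Thus, under the hypotheses of \eqref{old}, $p$ may be replaced by $\sqrt p$ for all $p\le\log^2n$, with no restriction on $z$. When the fourth moment is infinite, the term $\mu/(nv)=L/v$ in $(i)$ can be improved inside the spectrum.

\begin{theorem}\label{bulk}
Assume $\Cond$. There is a constant $C$, depending on $a$ only, such that for $\gamma:=2-|u|\ge CL^{2/3}$ and all $v>0$, $p\ge1$,
$$
\|\Lambda_n(z)\|_p\le C\Big(\frac p{nv}+\frac L\gamma\Big).
$$
\end{theorem}

So for every fixed law of finite variance, $\Lambda_n(z)\to0$ in the bulk as soon as $nv\to\infty$. The next theorem gives matching lower bounds.

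\begin{theorem}\label{lower}
Let the entries be i.i.d., and put $\mathcal N_p:=\sup_{z\in\C^+}nv\|\Lambda_n(z)\|_p$.

\noindent $(i)$ There are absolute constants $c,C>0$ with the following property. If $\alpha>0$, $p\ge1$ and $\nu:=\alpha+p/\log(2+p/\alpha)\in[1,cn]$, then there is a law satisfying $\Cond$ with $a=1/2$, $\mu_q\le1+C^q\alpha n^{q/2-2}$ for all $q\ge4$, and $\mathcal N_p\ge c\nu$.

\noindent $(ii)$ There is a fixed law with finite fourth moment such that $\mathcal N_p\ge cp/\log p$ at $p=\log n$, for infinitely many $n$.

\noindent $(iii)$ For every fixed centered law with unit variance and infinite fourth moment, $\E|\Lambda_n(i)|\ge cL$ for all large $n$.
\end{theorem}

Taking $\alpha\ge1$ and $\alpha=n^{-\delta/2}$ in $(i)$ shows that Theorem \ref{main}$(i)$ and the term $p/\log n$ in Theorem \ref{main}$(ii)$ are sharp, up to the point where the trivial bound $\mathcal N_p\le2n$ takes over. By $(ii)$, the factor $\sqrt p$ fails for $\delta=0$ already in the range of $p$ in \eqref{old}. By $(iii)$, the term $L$ in Theorem \ref{bulk} is needed, and for a fixed law $\mathcal N_1$ stays bounded if and only if the fourth moment is finite. Parts $(i)$ and $(ii)$ concern the supremum over $z$. We do not claim that the dependence on $p$ is optimal at each individual point, nor in Theorem \ref{bulk}.

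\subsection{Sketch of the proof}
Like \cite{GNTT}, we test the self-consistent equation against a function of $\Lambda_n$ and integrate over one row at a time. We use a capped exponential instead of a power, in the spirit of Chatterjee \cite{Ch}. Changing a row moves $nv\Lambda_n$ by at most $2$, so this test function changes by a bounded factor. As a result only low moments of a single row enter, whatever $p$ is, and the matrix need not be truncated or compared with another ensemble.

Large diagonal entries of the resolvent are controlled by a small ball inequality for the imaginary part of the Schur complement. This device goes back to \cite{ESY}. In the form of Lemma \ref{sb}, which is close to \cite{RV2}, it needs only the nondegeneracy in $\Cond$. The a priori information comes from a multiplicative descent in $v$, as in \cite{CMS}, which we run on tail probabilities.

\subsection{Delocalization and rate of convergence}

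\begin{theorem}\label{deloc}
Assume $\Cond$. There is $C=C(a)$ such that for $CL^{2/3}\le\gamma\le2$ and $t\ge\log n$ the following holds with probability at least $1-e^{-t}$. Every unit eigenvector $\mathbf u$ of $\W$ with eigenvalue in $[-2+\gamma,2-\gamma]$ satisfies $\|\mathbf u\|_\infty^2\le Ct/(n\gamma)$.
\end{theorem}

For fixed $\gamma$ this gives the order $n^{-1}\log n$ of the Gaussian ensembles. That order was obtained on the whole spectrum in \cite{GNTT} and, under four moments, in \cite{GNT}. Under $2+\epsilon$ moments, \cite{A} gives $n^{-1}\log^Cn$ in the bulk.

Let $\Delta_n^*:=\sup_x|F_n(x)-G_{sc}(x)|$.

\begin{theorem}\label{rate}
Assume $\Cond$. There is $C=C(a)$ such that $\Pb(\Delta_n^*\ge Ct/n)\le e^{-t}$ for all $t\ge\mu+\log n$. In particular, $\E\Delta_n^*\le C(L+n^{-1}\log n)$.
\end{theorem}

The earlier bounds were $n^{-1}\log^2n$ under $4+\delta$ moments \cite{GNTT} and $n^{-1}\log^{12}n$ under four moments \cite{GNT}. For entries with stretched exponential tails, Bourgade, Lopatto and Zeitouni \cite{BLZ} showed that the largest eigenvalue deviation in the bulk is exactly of order $n^{-1}\log n$. So this term cannot be improved. Neither can the term $L$, by Theorem \ref{lower}$(iii)$ and the inequality $|\Lambda_n(i)|\le\pi\Delta_n^*$.

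\subsection{Notations}
We write $\C^+$ for the open upper half-plane, $\|\cdot\|_p$ for the $L^p$ norm of a random variable, and $\|\cdot\|$, $\|\cdot\|_{\HS}$ for the operator and Hilbert--Schmidt norms. For a set $\J$ of indices, $\W^{(\J)}$ is $\W$ with the rows and columns in $\J$ deleted, $\RR^{(\J)}:=(\W^{(\J)}-z)^{-1}$, and $f_\J:=z+n^{-1}\Tr\RR^{(\J)}$. We write $j$ for $\{j\}$ and omit $\J=\emptyset$. The symbols $\E_j$ and $\Pb_j$ denote integration over the $j$-th row. With $u$ fixed, $f(y)$ stands for $f(u+iy)$. We put $\psi(x):=\min(x,x^2)$. Positive constants $c,C$ may change from line to line and depend only on the parameters named in the theorem being proved.

\section{Proof of the main result}\label{sec2}

Put
$$
\omega:=z+s=-\frac1s,\quad \beta:=\im\omega,\quad b:=z+2s,\quad N:=nv\beta,\quad \sigma^2:=\frac\beta{nv}=\frac{\beta^2}N,\quad \tau:=\frac{|b|}{nv}.
$$
We have $|\omega|>1$, $|b|=|\omega||1-s^2|\ge\beta$, $v=\beta(1-|s|^2)$ and $\beta<v+1$. In particular, $\min(\beta,1)\le2|1-s^2|$, and $\sigma^2\le2/n$ if $\beta>2$. It follows that for $N\ge1$
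\begin{equation}\label{par}
\frac1n\le\sigma^2\le\tau,\qquad \frac1{nv}\le\sigma\le2\min(\beta,1),\qquad \frac{|\omega|}\beta\Big(\frac1n+\sigma^3\Big)\le C\tau,
\end{equation}
and that for $N\ge\mu$
\begin{equation}\label{par2}
\mu\sigma^2\le4,\qquad \frac{|\omega|}\beta(\mu\sigma^2)^{3/2}\le C\mu\tau.
\end{equation}
Since $\omega'=(1-s^2)^{-1}$ has positive real part, $\beta$ increases with $v$. Hence $N(y)\ge Ny/v$ for $y\ge v$, and $\beta^2\ge\gamma/2$ if $\gamma=2-|u|>0$.

An analytic map $f:\C^+\to\C^+$ satisfies $|f'|\le\im f/v$. Therefore, for $y\ge v$,
\begin{equation}\label{pick}
\frac vy\le\frac{|f(v)|}{|f(y)|}\le\frac yv,\qquad \frac vy\le\frac{\im f(v)}{\im f(y)}\le\frac yv,\qquad |f(v)-f(y)|\le\Big(\frac yv-1\Big)\im f(y).
\end{equation}

For $j\in\J$ write $\G=\RR^{(\J)}$, $f=f_\J$ and $\ve=-n^{-1/2}X_{jj}+\ve_d+\ve_o$, where
\begin{equation}\label{eps}
\ve_d:=\frac1n\sum_{k\notin\J}(X_{jk}^2-1)\G_{kk},\qquad \ve_o:=\frac1n\sum_{k\ne l\notin\J}X_{jk}X_{jl}\G_{kl}.
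\end{equation}
The function $f+\ve$ maps $\C^+$ to itself, and Schur's formula gives
$$
g:=\RR^{(\J\setminus j)}_{jj}=-\frac1{f+\ve},\qquad nv(f_{\J\setminus j}-f)=-v\,\frac{f'+\ve'}{f+\ve}=:\xi,\qquad |\xi|\le1.
$$
Let $\zeta_j:=\ve/(f+\ve)=1+f_j\RR_{jj}$, computed for $\J=\{j\}$. Since $\Tr\RR-\Tr\RR^{(j)}=(\RR^2)_{jj}/\RR_{jj}$, we obtain
\begin{equation}\label{T}
T:=\Lambda_n(b+\Lambda_n)=1+(z+m_n)m_n=\frac1n\sum_{j=1}^n\zeta_j+\frac1{n^2}\Tr\RR^2.
\end{equation}

Fix $u$. We treat four cases together, each with a parameter $\theta\ge1$ and a quantity $K$. Here $c_1$ is a small constant.
\begin{itemize}
\item[(a)] $\theta$ is arbitrary and $K:=\mu e^{5\theta}$.
\item[(b)] $\mu_{4+\delta}<\infty$, $\theta\le c_1\log n$ and $K:=\theta$.
\item[(c)] The entries are sub-Gaussian, $\theta\le c_1n$ and $K:=\theta$.
\item[(d)] $\gamma>0$, $L\le c_1\gamma^{3/2}$, $\theta=1$ and $K:=1+nvL/\gamma$.
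\end{itemize}
Call $v$ \emph{admissible} if $N\ge AK$, where $A$ is a large constant. If $v$ is admissible, so is every $y\ge v$. In cases (a)--(c) admissibility implies $N\ge\mu$. In case (d) we have $K\le1+\sqrt2c_1N$; taking $c_1\le1/(3A)$, every $v$ with $N\ge2A$ is admissible. The constants below stay the same if $A$ is increased or $c_1$ is decreased. Put $c_0:=2^{-8}$.

\begin{proposition}\label{prop}
Let $v$ be admissible, and let $v\le32$ in case {\rm(d)}. Then
\begin{equation}\label{tail}
\Pb(nv|\Lambda_n|\ge t)\le2e^{-\theta t/2}\qquad\text{for } C_1K\le t\le c_0N.
\end{equation}
Moreover, in all four cases, every admissible $y$ satisfies
\begin{equation}\label{S}
\Pb\big(|\Lambda_n(y)|\ge c_0\beta(y)\big)\le2e^{-c_0\theta N(y)/2}.
\end{equation}
\end{proposition}

\begin{proof}
For $y\ge32$, \eqref{S} is trivial because $|\Lambda_n(y)|\le2/y$. If $A\ge C_1/c_0$, then \eqref{tail} implies \eqref{S} at $y=v$. By induction over dyadic scales, it is thus enough to prove \eqref{tail} under the assumption that \eqref{S} holds for all $y\ge2v$.

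Put $x:=nv\Lambda_n$ and
$$
w:=\exp\big(\theta\min(|x|,c_0N)\big),\qquad \varphi:=\frac{\bar x}{\max(1,|x|)}\,w.
$$
For $1\le|\J|\le5$ let $M_\J$ be the least $r\ge1$ such that
$$
|f_\J(y)-\omega(y)|\le2^{-|\J|}\beta(y)\qquad\text{for all } y\ge rv.
$$
Define $M=M_\emptyset$ in the same way, with $2^{-6}$ in place of $2^{-|\J|}$. Deleting a row changes $f_\J(y)$ by at most $(ny)^{-1}\le\beta(y)/N$. Since $N$ is large,
\begin{equation}\label{mon}
M_\J\le M_{\J'}\le M\qquad\text{for }\emptyset\ne\J\subset\J',\ |\J'|\le5.
\end{equation}
\emph{We write $Y\prec Y'$ for $Y\le CM_\J^CY'$, where $\J$ is the set under consideration.} By \eqref{pick} with $y=M_\J v$,
\begin{equation}\label{apr}
\im f_\J\prec\beta,\qquad |f_\J-\omega|\prec\beta,\qquad 1\prec|f_\J|\prec|\omega|.
\end{equation}

Let $r\ge4$ and $y_l:=rv(1+c_0)^l$ for $l\ge0$. If $|\Lambda_n(y_l)|<c_0\beta(y_l)$ for all $l$, then \eqref{pick} gives $|\Lambda_n(y)|\le4c_0\beta(y)$ for all $y\ge rv$, that is, $M\le r$. Summing \eqref{S} over $l$, we get $\Pb(M>r)\le Ce^{-c_0\theta Nr/2}$. As $1\le w\le e^{c_0\theta N}$, for each fixed $q$
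\begin{equation}\label{M}
\E M^qw\one[M>4]\le C_qe^{-c_0\theta N},\qquad \E M^qw\le C_q\E w.
\end{equation}

The main estimate, proved under the present assumptions in Sections \ref{sec3} and \ref{sec4}, is
\begin{equation}\label{key}
|\E\zeta_j\varphi|\le CK\tau\E w\qquad\text{for all } j.
\end{equation}
We also have $n^{-2}|\Tr\RR^2|\le\im m_n/(nv)\prec\tau$. So \eqref{T}, \eqref{M} and \eqref{key} give $|\E T\varphi|\le CK\tau\E w$.

For a lower bound, note that $T\varphi=(nv)^{-1}(b+\Lambda_n)x\varphi$ and $(|x|-1)_+w\le x\varphi\le|x|w$. On $\{M\le4\}$ we have $|\Lambda_n|\le C_*\beta$ by \eqref{apr}, while $\im(b+\Lambda_n)\ge\beta$ always. Let $\varsigma:=\bar b/|b|$ if $|b|\ge2C_*\beta$, and $\varsigma:=-i$ otherwise. Then $\re\varsigma(b+\Lambda_n)\ge c|b|$ on $\{M\le4\}$. On $\{M>4\}$ we use $|T\varphi|+\tau|x|w\prec\tau Nw$. Hence
$$
c\tau\E|x|w\le|\E T\varphi|+C\tau\E w+C\tau N\E M^Cw\one[M>4]\le CK\tau\E w.
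$$
Lemma \ref{tilt} now yields \eqref{tail}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{bulk}]
Let $v>0$ be arbitrary, with $v\le32$ in case (d), and let $t\ge(C_1+2A)K$. We claim that
$$
\Pb(nv|\Lambda_n|\ge3t/c_0)\le2e^{-\theta t/2}.
$$
If $t\le c_0N$, then $v$ is admissible and \eqref{tail} applies. Otherwise choose $y>v$ with $c_0N(y)=t$. This $y$ is admissible. If $|\Lambda_n(y)|<c_0\beta(y)$, then \eqref{pick} gives $nv|\Lambda_n(v)|<3N(y)$. So the claim follows from \eqref{S}.

Integrating the tail, we obtain
$$
nv\|\Lambda_n\|_p\le C(K+p/\theta).
$$
For Theorem \ref{main}$(i)$ take $\theta=\max(1,\frac1{10}\log(p/\mu))$ in case (a), so that $K\le C\mu+\sqrt{p\mu}$. For $(ii)$ take $\theta=\min(\sqrt p,c_1\log n)$ in case (b). For $(iii)$ take $\theta=\min(\sqrt p,c_1n)$ in case (c). The bound $nv|\Lambda_n|\le2n$ covers bounded $n$, and also $p\ge n^2$ in $(iii)$. Case (d) gives Theorem \ref{bulk} for $v\le32$. For $v>32$ it follows from Theorem \ref{main}$(i)$.
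\end{proof}

\section{Moment bounds for the diagonal entries of the resolvent}\label{sec3}

In this section and the next we keep the setting of the proof of Proposition \ref{prop}. For $j\in\J$, $|\J|\le5$, in the notation of \eqref{eps}, put
$$
U=U_\J:=1+\frac1n\sum_k|\G_{kk}|^2,\qquad V=V_\J:=\frac1{n^2}\sum_{k\ne l}|\G_{kl}|^4,
$$
$$
\rho:=1+\beta|g|,\qquad \eta:=\min(1,|\ve|+v|\ve'|),\qquad \mathcal B:=\{|\ve|>|f|/2\}.
$$
The identity $\sum_l|\G_{kl}|^2=\im\G_{kk}/v$, \eqref{apr} and Lemma \ref{mom} give
\begin{equation}\label{crude}
\|\G\|_{\HS}^2\prec n^2\sigma^2,\quad U\prec n\sigma^2,\quad L^2V\prec(\mu\sigma^2)^2,\quad \E_j\psi(|\ve|)+\E_j\eta^2\prec\sigma^2+LU.
\end{equation}

\begin{lemma}\label{row}
For each fixed $q$ we have $\E_j\rho^q\prec1$, also conditionally on any one entry of the $j$-th row. Moreover,
\begin{equation}\label{bad}
\E_j\rho^2\one[\mathcal B]\prec LU+\sigma^3+(L^2V)^{3/4}.
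\end{equation}
\end{lemma}

\begin{proof}
For $r\ge M_\J$ we have $\im f(rv)\ge\beta/2$. By Lemma \ref{sb}, $|g(rv)|\le C/\beta$ except with probability $Ce^{-crN}$. By \eqref{pick}, $\Pb_j(\rho>Cr)\le Ce^{-crN}$. This also holds conditionally on one entry, and the first claim follows.

Let $h:=\min(1,|f|/2)$, so that $1\prec h$. Consider the events
$$
\mathcal A_j:=\{X_{jj}^2>h^2n/16\},\qquad \mathcal A_k:=\{X_{jk}^2\max(1,|\G_{kk}|)>hn/100\}\quad(k\notin\J),
$$
and let $\mathcal A$ be their union. For $t\le1$ every entry $X$ satisfies $\E X^2\one[X^2>tn]\le L/t$, and hence $\Pb(X^2>tn)\le L/(t^2n)$. Each of the events depends on one entry of the row, so the first claim gives
$$
\E_j\rho^2\one[\mathcal A]\prec\sum_k\Pb_j(\mathcal A_k)\prec LU.
$$
On $\mathcal B\setminus\mathcal A$ we have $|\ve_d|>h/2$ or $|\ve_o|>h/4$.

Outside $\mathcal A$, $\ve_d$ equals $n^{-1}\sum_k(X_{jk}^2\one[\mathcal A_k^c]-1)\G_{kk}$. The mean of this sum has modulus $\prec LU$, its variance is at most $LU$, and its centered terms are bounded by $h/100$. If the modulus of the mean exceeds $h/8$, then $1\prec LU$ and \eqref{bad} follows from the first claim. Otherwise \eqref{ben}, applied to the real and imaginary parts, gives
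$$
\Pb_j(\{|\ve_d|>h/2\}\setminus\mathcal A)\prec\min(1,LU)^2.
$$

For $\ve_o$ write $X_{jk}=Y_k+Z_k$, where $Y_k$ is $X_{jk}\one[X_{jk}^2\le n]$ minus its mean. Then $\E Y_k^2\le1$, $\E Y_k^4\le16\mu$ and $\E Z_k^2\le L$. The part of $\ve_o$ that involves the $Z_k$ has second moment $\prec L\sigma^2$. By \eqref{ros}, the rest has fourth moment $\prec\sigma^4+LU(nv)^{-2}+L^2V$. Using \eqref{par}, we conclude that
$$
\Pb_j(\mathcal B\setminus\mathcal A)\prec\min(1,LU)^2+LU\sigma^2+\sigma^4+L^2V.
$$
By H\"older's inequality, $\E_j\rho^2\one[\mathcal B\setminus\mathcal A]\prec\Pb_j(\mathcal B\setminus\mathcal A)^{3/4}$. Since $(LU\sigma^2)^{3/4}\le LU+\sigma^6$, this proves \eqref{bad}.
\end{proof}

\begin{lemma}\label{diag}
Fix $q$. In cases {\rm(a)--(c)},
$$
\E M_j^qU_jw\le Ce^{2\theta}\E w,\qquad \E M_j^qU_jw\one[M_j>4]\le Ce^{2\theta-c_0\theta N}.
$$
In case {\rm(d)}, $\E M_j^q(U_j+\beta^2V_j)w\le C\E w$.
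\end{lemma}

\begin{proof}
The weight $w$ is within a factor $e^\theta$ of the same function of $\W^{(k)}$. By \eqref{mon}, for $Y\ge0$, nondecreasing $\Phi\ge0$, $1\le|\J|\le4$ and $k\notin\J$,
\begin{equation}\label{move}
\E\Phi(M_\J)Yw\le e^{2\theta}\E\Phi(M_{\J\cup k})(\E_kY)w.
\end{equation}
Outside $\mathcal B$ we have $|g|\prec1$. Hence Lemma \ref{row}, applied to the set $\J\cup k$, gives
\begin{equation}\label{rec}
\E_k|\RR^{(\J)}_{kk}|^2\prec1+\beta^{-2}\big(LU_{\J\cup k}+\sigma^3+(L^2V_{\J\cup k})^{3/4}\big).
\end{equation}
In cases (a)--(c), by \eqref{crude} and \eqref{par2}, the right side is $\prec1+\mu\sigma^2/\beta^2=1+\mu/N\le2$. Both claims now follow from \eqref{move}, \eqref{mon} and \eqref{M}.

In case (d) we have $|\omega|\le C$ and $L\le C\beta^3$, so that
\begin{equation}\label{LV}
(L^2V)^{3/4}=L(L^{2/3}V)^{3/4}\le CL(1+\beta^2V).
\end{equation}
For a nonnegative function $Y$ of $\W^{(\J)}$, write $Y=\mathcal O(t)$ if $\E M_\J^qYw\le C_qt\E w$ for every $q$. By \eqref{move} and Lemma \ref{row}, $|\RR^{(\J)}_{kk}|^r=\mathcal O(\beta^{-r})$ for each fixed $r$ and $1\le|\J|\le4$. For $k\ne l$,
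$$
(\RR^{(\J)}_{kl})^2=\RR^{(\J)}_{ll}\big(\RR^{(\J)}_{kk}-\RR^{(\J\cup l)}_{kk}\big),
$$
so $|\RR^{(\J)}_{kl}|^6=\mathcal O(\beta^{-6})$ for $1\le|\J|\le3$. The inequality $t^4\le\beta^{-4}t^2+\beta^4t^6$, together with \eqref{crude} and $\sigma\le\beta$, then gives $V_\J=\mathcal O(\beta^{-2})$ for these $\J$.

By \eqref{move}, \eqref{rec} and \eqref{LV}, if $|\J|\le2$ and $U_{\J\cup k}=\mathcal O(t)$ for all $k$, then $U_\J=\mathcal O(1+\beta t)$. Starting from $t=\beta^{-2}$ for sets of size three, two steps give $U_j=\mathcal O(1)$.
\end{proof}

\begin{lemma}\label{cov}
Let $\J=\{j\}$ and $\Gamma_j:=|\E_j\zeta_j\varphi|/\E_jw$. For every $h\ge0$,
\begin{equation}\label{Gamma}
\Gamma_j\prec\sigma^2+LU+h+\theta\E_j\eta^2e^{\theta\min(2,CM_j^C\eta)}\one[\eta>h]+e^{2\theta}\frac{|\omega|}\beta\E_j\rho\one[\mathcal B].
\end{equation}
\end{lemma}

\begin{proof}
Changing the $j$-th row moves $x$ by at most $2$, so $|\varphi|\le w\le e^{2\theta}\E_jw$. Also $|\zeta_j|=|1+fg|\prec|\omega|\rho/\beta$. Thus $\zeta_j\one[\mathcal B]$ contributes the last term of \eqref{Gamma}.

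Let $\zeta:=\zeta_j\one[\mathcal B^c]$. Then $|\zeta|\prec\eta$ and $|\zeta-\ve/f|\prec\psi(|\ve|)$. Since $\E_j\ve=0$, \eqref{crude} gives $|\E_j\zeta|\prec\sigma^2+LU$.

It remains to bound the covariance $\frac12\E_j(\zeta-\tilde\zeta)(\varphi-\tilde\varphi)$, where a tilde refers to an independent copy of the row. Put $H:=\max(\eta,\tilde\eta)$. The definition of $\xi$ gives $\xi+vf'/f=-(v\ve'+\xi\ve)/f$, and so
$$
|x-\tilde x|=|\xi-\tilde\xi|\le\min(2,CM_j^CH).
$$
Furthermore,
$$
|\varphi-\tilde\varphi|\le2\min(1,\theta|x-\tilde x|)\max(w,\tilde w),\qquad \max(w,\tilde w)\le e^{\theta|x-\tilde x|}\tilde w.
$$
The contribution of $\{H\le h\}$ is therefore $\prec h\E_jw$. On $\{H>h\}$ we may assume by symmetry that $H=\eta$. As $\tilde w$ and $\eta$ are independent under $\Pb_j$, we get the fourth term of \eqref{Gamma} times $\E_jw$.
\end{proof}

\begin{proof}[Proof of \eqref{key} in cases {\rm(a)} and {\rm(d)}]
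We have $|\E\zeta_j\varphi|\le\E\Gamma_jw$. Taking $h=0$ in \eqref{Gamma} and using \eqref{crude} and \eqref{bad}, we find
$$
\Gamma_j\prec e^{3\theta}\Big(\sigma^2+\frac{|\omega|}\beta\big(LU+\sigma^3+(L^2V)^{3/4}\big)\Big).
$$
In cases (a)--(c), \eqref{par}, \eqref{par2} and \eqref{crude} turn this into
\begin{equation}\label{Ga}
\Gamma_j\prec e^{3\theta}\mu\tau U_j.
\end{equation}
In case (d) we have $|\omega|L/\beta\le C\tau nvL/\gamma$, and \eqref{LV} gives $\Gamma_j\prec K\tau(U_j+\beta^2V_j)$. Lemma \ref{diag} completes the proof in cases (a) and (d).
\end{proof}

\section{Bounds under $4+\delta$ moments and in the sub-Gaussian case}\label{sec4}

We now prove \eqref{key} in cases (b) and (c), where $\mu\le C$. By \eqref{Ga} and Lemma \ref{diag},
$$
\E\Gamma_jw\one[M_j>4]\le C\tau e^{5\theta-c_0\theta N}\le C\tau.
$$
On $\{M_j\le4\}$ the relation $\prec$ is an inequality up to a constant, and $LU\le C\sigma^2$. On this event we shall show that
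\begin{equation}\label{goal}
\Gamma_j\le C\tau\theta\quad\text{in case (c)},\qquad \Gamma_j\le C\tau\big(\theta+e^{C\theta}n^{-c}U_j\big)\quad\text{in case (b)}.
\end{equation}
By Lemma \ref{diag} this implies \eqref{key}, provided $c_1$ is small.

Put $\chi(t):=\min(t^2/\sigma^2,nvt)$.

\begin{lemma}\label{gauss}
Suppose that $M_j\le4$ and that, for some $P\in[0,1]$,
\begin{equation}\label{FN}
\Pb_j(\eta>t)\le Ce^{-c\chi(t)}+P\qquad\text{for all } t\ge\sigma^2.
\end{equation}
Then $\Gamma_j\le C\tau(\theta+e^{C\theta}\sigma^{-3}\sqrt P)$.
\end{lemma}

\begin{proof}
Distinguishing $\beta\le2$ and $\beta>2$, we see that $\chi(1)\ge\min(N,n)/4$. Hence $\chi(1)/\theta$ is as large as we wish when $A$ is large and $c_1$ is small. Take $h=C'\theta\sigma^2$ in \eqref{Gamma}, with $C'$ large. Let $F(t):=t^2e^{C\theta t}$ be the function that appears there. For $t\ge h$ we have $C\theta t\le c\chi(t)/2$. Integration by parts and \eqref{par} give
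$$
\E_jF(\eta)\one[\eta>h]\le Ch^2e^{-c\chi(h)/2}+C\int_0^\infty t(1+\chi(t))e^{-c\chi(t)/2}\,dt+F(1)P\le C\sigma^2+e^{C\theta}P.
$$
Next, $\mathcal B\subset\{\eta>c'\}$ for a constant $c'$, and $c'\ge1/\chi(1)\ge\sigma^2$. Also $\chi(1)\ge1/(2\sigma)$ by \eqref{par}. Lemma \ref{row} and the Cauchy--Schwarz inequality yield
$$
e^{2\theta}\E_j\rho\one[\mathcal B]\le Ce^{2\theta}\big(e^{-c\chi(1)}+\sqrt P\big)\le C\sigma^3+Ce^{2\theta}\sqrt P.
$$
Since $|\omega|\sigma^3/\beta\le C\tau$, the lemma follows from \eqref{Gamma}.
\end{proof}

Apart from the term $n^{-1/2}X_{jj}$, both $\ve$ and $v\ve'$ are centered quadratic forms in the $j$-th row. Their matrices are $\B/n$, with $\B=\G$ and $\B=v\G^2$ respectively. In both cases
\begin{equation}\label{B}
\|\B\|\le\frac1v,\qquad |\B_{kk}|\le|\G_{kk}|,\qquad \sum_l|\B_{kl}|^2\le\frac{\im\G_{kk}}v,\qquad \|\B\|_{\HS}\le Cn\sigma.
\end{equation}
In case (c), \eqref{HW} and $\sigma^2\ge1/n$ give \eqref{FN} with $P=0$, which proves \eqref{goal}. In case (b) we may assume $\delta\le1$, and we distinguish two ranges of $\sigma$.

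\emph{The range $\sigma\ge n^{-1/100}$.} Let $t\ge\sigma^2$. By Chebyshev's inequality, the diagonal parts of the forms and $n^{-1/2}X_{jj}$ exceed $t/10$ in modulus with probability at most $CU/(nt^2)$.

In the real or imaginary part of an off-diagonal form, replace the entries of the row one at a time by standard Gaussian variables (Lindeberg's method). The form is affine in the $k$-th entry. By \eqref{MZ} and \eqref{B}, the coefficient of this entry has third absolute moment at most $C(\im\G_{kk}/(n^2v))^{3/2}$. Take a smooth cutoff at a level comparable to $t$, with third derivative at most $Ct^{-3}$. The replacements change its expectation by at most
$$
Ct^{-3}\sum_k\Big(\frac{\im\G_{kk}}{n^2v}\Big)^{3/2}\le Ct^{-3}n^{-1/2}(nv)^{-3/2}U\le Cn^{-1/3}U.
$$
To the Gaussian form we apply \eqref{HW}. Thus \eqref{FN} holds with $P=\min(1,Cn^{-1/3}U)$. As $\sigma^{-3}\sqrt P\le Cn^{-1/8}U$, Lemma \ref{gauss} gives \eqref{goal}.

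\emph{The range $\sigma<n^{-1/100}$.} Let $r:=2+\delta/2$. By \eqref{ros} and \eqref{MZ}, the off-diagonal parts and $n^{-1/2}X_{jj}$ have $L^4$ norm at most $C\sigma$. The diagonal parts have $L^r$ norm at most $C\sqrt{U/n}\le C\sigma$. Splitting at $\eta=1/\theta$, we obtain
$$
\theta\E_j\eta^2e^{C\theta\eta}\le C\theta\sigma^2+Ce^{C\theta}\sigma^r.
$$
Moreover $\Pb_j(\mathcal B)\le C(U/n)^{r/2}+C\sigma^4$. By Lemma \ref{row} and H\"older's inequality,
$$
\E_j\rho\one[\mathcal B]\le C\Pb_j(\mathcal B)^{1-\delta/16}\le C\big(\sigma^{\delta/4}U/n+\sigma^{7/2}\big)\le Cn^{-c}U\Big(\frac1n+\sigma^3\Big).
$$
Now \eqref{Gamma} with $h=0$ and \eqref{par} give \eqref{goal}. This completes the proof of \eqref{key}, and hence of Theorems \ref{main} and \ref{bulk}.

\section{Delocalization of eigenvectors}

\begin{proof}[Proof of Theorem \ref{deloc}]
Let $v:=C't/(n\sqrt\gamma)$ with $C'$ large, and let $|u|\le2-\gamma$. Then $\beta\ge\sqrt{\gamma/2}$ and $N\ge C't/2$, so $v$ is admissible in case (d). By \eqref{S}, $\im f_j\ge\beta/2$ except with probability $2e^{-cN}$. Lemma \ref{sb} then gives
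$$
\Pb\big(|\RR_{jj}(u+iv)|>C/\sqrt\gamma\big)\le Ce^{-cC't}.
$$
Take a union bound over $j$ and over a $v$-net of $[-2+\gamma,2-\gamma]$ with at most $Cn$ points. For $C'$ large the exceptional probability is at most $e^{-t}$. Finally, if the eigenvalue of $\mathbf u$ is within $v$ of $u$, the spectral theorem gives $|\mathbf u_j|^2\le2v\im\RR_{jj}(u+iv)$.
\end{proof}

\section{Rate of convergence to the semicircle law}

Integrating the local law over $v$ would cost an extra logarithmic factor. Instead we follow the logarithm of the characteristic polynomial along the principal minors, moving the spectral parameter as the matrix grows. This is a discrete version of the method of characteristics; compare \cite{HL,SW}.

\begin{proof}[Proof of Theorem \ref{rate}]
Let $C'(\mu+\log n)\le N\le n$ with $C'$ large, and let $|u|\le2$. We shall prove that
\begin{equation}\label{pt}
\Pb\big(n|F_n(u)-G_{sc}(u)|>CN\big)\le Cn^2e^{-cN}.
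\end{equation}
The theorem then follows from monotonicity and a union bound over a grid of mesh $1/n$ in $[-2,2]$, with $N$ a large multiple of $t$. (If that multiple exceeds $n$, there is nothing to prove.)

Choose $v$ with $nv\beta=N$. Then $v\le1$, $1\le|\omega|\le4$ and $n\beta^2\ge N$. Let $\W_k$ be the upper left $k\times k$ block of $\W$, and put
$$
z_k:=\omega+\frac k{n\omega},\qquad v_k:=\im z_k=\beta\Big(1-\frac kn|s|^2\Big),\qquad \sigma_k^2:=\frac\beta{nv_k}.
$$
Then $z_n=z$ and $v_k\ge v$. Comparison with integrals gives
\begin{equation}\label{sums}
\sum_{k=1}^n\sigma_k^2\le C\log n,\qquad \sum_{k=1}^n(nv_k)^{-2}\le C/N.
\end{equation}
In this proof, $\G:=(\W_{k-1}-z_k)^{-1}$, $f_k:=z_k+n^{-1}\Tr\G$ and $U_k:=1+n^{-1}\sum_j|\G_{jj}|^2$. We write $\ve_k$ for the quantity $\ve$ of \eqref{eps} formed from $\G$ and the last row of $\W_k$.

\emph{Step 1.} Apply Theorem \ref{main}$(i)$ to $\sqrt{n/k}\,\W_k$ at the point $\sqrt{n/k}\,z_k$, where the semicircle transform equals $-\sqrt{k/n}/\omega$. Markov's inequality gives, except with probability $e^{-cN}$,
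$$
\big|z_k+n^{-1}\Tr(\W_k-z_k)^{-1}-\omega\big|\le\frac N{8nv_k}.
$$
On this event
\begin{equation}\label{fk}
|f_k-\omega|\le\frac N{4nv_k}\le\frac\beta4.
\end{equation}
The event $\Omega_j$ that $f_k$ is within $\beta/2$ of $\omega$ after deletion of row $j<k$ also holds there.

\emph{Step 2.} We claim that $\Pb(U_k>C)\le Cne^{-cN}$. The event $\Omega_j$ does not depend on row $j$. On it, Lemmas \ref{sb} and \ref{mom} give
$$
\Pb_j(|\G_{jj}|>C_0/\beta)\le Ce^{-cN},\qquad \Pb_j(|\G_{jj}|>4)\le C\mu\sigma_k^2\le C\beta^2.
$$
Let $\Phi(y):=\min(|y|,C_0/\beta)^2$ and $Z:=n^{-1}\sum_j\Phi(\G_{jj})$. Then $\E_j\Phi(\G_{jj})\le C$ on $\Omega_j$, and $U_k=1+Z$ except with probability $Cne^{-cN}$. Since
$$
\sum_{l\ne j}|\G_{ll}-\G^{(j)}_{ll}|=\sum_{l\ne j}\frac{|\G_{lj}|^2}{|\G_{jj}|}\le\frac1{v_k},
$$
deleting a row changes $Z$ by at most $C/N$. So for $w:=\exp(\theta\min(Z,t_0))$ with $\theta\le N$, integration over one row at a time gives
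$$
\E Zw\le C_2\E w+Cne^{\theta t_0-cN},
$$
where $C_2$ does not depend on $\theta$ or $t_0$, and $c\le1$. Take $t_0=4(C_2+1)$ and $\theta=cN/(2t_0)$. The last term is then at most $1$, and Lemma \ref{tilt} gives $\Pb(Z\ge t_0)\le2e^{-cN/4}$. This proves the claim.

\emph{Step 3.} Let $D_k(y):=\Tr\log(y-\W_k)$ for $y\in\C^+$, with the principal branch. Schur's formula gives $D_k(z_k)-D_{k-1}(z_k)=\log(f_k+\ve_k)$. We have $z_k-z_{k-1}=1/(n\omega)$ and $1/n\le v_k$. Under \eqref{fk}, $|D_{k-1}''|\le Cn\beta/v_k$ on the segment $[z_{k-1},z_k]$, and so
$$
D_{k-1}(z_k)-D_{k-1}(z_{k-1})=-\frac{f_k-z_k}\omega+O(\sigma_k^2)=-\frac{f_k-\omega}\omega+\frac k{n\omega^2}+O(\sigma_k^2).
$$
The term linear in $f_k-\omega$ cancels against the expansion of $\log f_k$ around $\omega$. Put $Y_k:=\arg(f_k+\ve_k)-\arg f_k$. Summing over $k$ and using \eqref{sums} and \eqref{fk}, we get
\begin{equation}\label{logdet}
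\im D_n(z)=n\im\Big(\log\omega+\frac1{2\omega^2}\Big)+\sum_{k=1}^nY_k+O(N).
\end{equation}
Here $\log\omega+1/(2\omega^2)=\int\log(z-\lambda)\,dG_{sc}(\lambda)$, as one checks by differentiation.

Let $\mathcal E_k$ be the event that \eqref{fk} holds and $U_k\le C$. It depends on $\W_{k-1}$ only. We have $|Y_k|\le\pi$, and on $\mathcal E_k$
$$
|Y_k-\im(\ve_k/f_k)|+Y_k^2\le C\psi(|\ve_k|).
$$
By Lemma \ref{mom}, $\E(e^{\pm Y_k}\mid\W_{k-1})\le\exp(C\sigma_k^2+CL)$ on $\mathcal E_k$. Hence $\E\exp(\pm\sum_kY_k\one[\mathcal E_k])\le e^{CN}$. Together with Steps 1 and 2, this shows that $|\sum_kY_k|\le CN$ except with probability $Cn^2e^{-cN}$.

\emph{Step 4.} For real $\lambda$ we have the elementary inequality
$$
\Big|\arg(z-\lambda)-\pi\one[\lambda>u]-v\re\frac1{z-\lambda}\Big|\le Cv\im\frac1{\lambda-z}.
$$
Integrating it against $F_n$ and $G_{sc}$ gives
$$
\pi n|F_n(u)-G_{sc}(u)|\le\Big|\im D_n(z)-n\int\arg(z-\lambda)\,dG_{sc}(\lambda)\Big|+Cnv\big(|\Lambda_n(z)|+\beta\big).
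$$
Now \eqref{logdet} and Step 1 with $k=n$ prove \eqref{pt}.
\end{proof}

\section{Lower bounds}

\begin{proof}[Proof of Theorem \ref{lower}$(i)$ and $(ii)$]
Let $D$ be a large absolute constant. Let $X_{11}$ be symmetric, with $|X_{11}|=D\sqrt n$ with probability $\alpha/n^2$, and with $|X_{11}|$ equal to a constant otherwise. Since $\alpha\le cn$, the constant that gives unit variance lies in $[1/2,1]$. The stated moment bounds follow.

Write $\W=\mathbf A+\HH$, where $\mathbf A$ contains the entries $\pm D$. Given $\mathbf A$, the entries of $\HH$ are independent and centered. By Lata\l a's theorem (Section \ref{std}), $\Pb(\|\HH\|\le C_0\mid\mathbf A)\ge1/2$ for an absolute constant $C_0$. Take $D=C_0+4$.

Let $I$ be the number of isolated edges in the graph of the nonzero entries of $\mathbf A$. Each of them gives $\mathbf A$ an eigenvalue $D$. So if $\|\HH\|\le C_0$, then $\W$ has at least $I$ eigenvalues in $[4,2D]$. Let $F\ge0$ be smooth, equal to $1$ on $[4,2D]$ and supported in $[3,3D]$. Let $\tilde F$ be a compactly supported extension of $F$ to $\C$ with $|\bar\partial\tilde F|\le C|v|$. The Helffer--Sj\"ostrand formula reads $\Tr F(\W)=\frac n\pi\int_\C\bar\partial\tilde F\,\Lambda_n\,du\,dv$. Hence
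$$
\|I\|_p\le2\|\Tr F(\W)\|_p\le C\mathcal N_p.
$$
Direct computation gives $\E I\ge c\alpha$, which settles the case $\nu\le2\alpha$. Otherwise let $k:=\lceil\nu\rceil$, so that $\alpha\le k\le n/4$. The graph consists of exactly $k$ disjoint edges with probability at least
$$
\frac{n!}{(n-2k)!\,2^kk!}\Big(\frac\alpha{n^2}\Big)^k\Big(1-\frac\alpha{n^2}\Big)^{n^2}\ge\Big(\frac{c\alpha}k\Big)^k\ge e^{-Cp}.
$$
The last step uses $k\le4p/\log(2+p/\alpha)$. Thus $\|I\|_p\ge ck$, proving $(i)$.

For $(ii)$, let $n_l:=2^{2^l}$ and $\alpha_l:=D^{-4}2^{-l}$, $l\ge1$. Let $X_{11}$ be symmetric, with $|X_{11}|=D\sqrt{n_l}$ with probability $\alpha_l/n_l^2$ for each $l$, and with $|X_{11}|$ otherwise equal to the constant that gives unit variance. Then $\mu_4\le2$. For $n=n_l$, with probability at least $1/2$ no entry of $\X$ exceeds $D\sqrt n$ in modulus. Conditionally on this event the argument above applies, with $\alpha$ of order $1/\log n$. At $p=\log n$ this gives $\nu\ge cp/\log p$.
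\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}$(iii)$]
Here $L\to0$ and $1/n=o(L)$. Take $z=i$ and $\J=\{1\}$, so that $s=i|s|$, $\omega=i(1+|s|)$ and $|T|\le C|\Lambda_n|$. Put
$$
\Theta(f,\ve):=-\frac{\ve^2}{f(f+\ve)},\qquad S:=\frac1n\sum_{k\ge2}(X_{1k}^2-1)\ge-1.
$$
By \eqref{T} and $\E_1\ve=0$, we have $\E T=\E\Theta(f,\ve)+O(1/n)$.

Both $(f,\ve)$ and $(\omega,sS)$ lie in the convex set where $|f|\le2$, $\im f\ge1$ and $\im(f+\ve)\ge1$. On this set $|\partial_f\Theta|\le C\psi(|\ve|)$ and $|\partial_\ve\Theta|\le C\min(1,|\ve|)$. For $t\in(0,1)$ and $x,y\ge0$ we have $x\min(1,y)\le t\psi(y)+\psi(x)/t$. Therefore
$$
|\Theta(f,\ve)-\Theta(\omega,sS)|\le C(|f-\omega|+t)\big(\psi(|\ve|)+\psi(|S|)\big)+Ct^{-1}\psi(|\ve-sS|).
$$
The proof of Lemma \ref{mom} gives $\E_1\psi(|\ve|)+\E_1\psi(|S|)\le CL$ and
$$
\E_1\psi(|\ve-sS|)\le\frac Cn+\frac{CL}n\sum_k|\G_{kk}-s|.
$$
By Theorem \ref{main}$(i)$, $\E|f-\omega|\to0$. Schur's formula and Lemma \ref{mom} then give $\E|\G_{kk}-s|\to0$. As $t$ is arbitrary, $\E T=\E\Theta(\omega,sS)+o(L)$.

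Now
$$
-\Theta(\omega,sS)=\frac{|s|^2S^2}{\beta(\beta+|s|S)}\ge c\,\psi(|S|).
$$
For $y\ge-1$ the functions $\psi(|y|)$ and $e^{-y}-1+y$ are comparable. By independence,
$$
\E\psi(|S|)\ge c(\E e^{-S}-1)\ge c(n-1)\E\psi(|X_{11}^2-1|/n)\ge cL-C/n.
$$
Hence $\E|\Lambda_n(i)|\ge c|\E T|\ge cL$ for large $n$.
\end{proof}

\appendix
\section{Auxiliary lemmas}

\subsection{Standard inequalities}\label{std}
Let $Y_k$ be independent centered real random variables and let $\B$ be a symmetric matrix. If $|Y_k|\le y$ and $\sum_k\E Y_k^2\le\varsigma^2$, Bennett's inequality \cite{B} implies
\begin{equation}\label{ben}
\Pb\Big(\Big|\sum_kY_k\Big|\ge t\Big)\le2\Big(\frac{e\varsigma^2}{ty}\Big)^{t/y}.
\end{equation}
For $r\ge2$, the Marcinkiewicz--Zygmund inequality gives
\begin{equation}\label{MZ}
\Big\|\sum_kc_kY_k\Big\|_r\le C_r\max_k\|Y_k\|_r\Big(\sum_k|c_k|^2\Big)^{1/2}.
\end{equation}
If $\E Y_k^2\le1$ and $\E Y_k^4\le\mu'$, then decoupling and Rosenthal's inequality (see \cite{GLZ}) give
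\begin{equation}\label{ros}
\E\Big|\sum_{k\ne l}\B_{kl}Y_kY_l\Big|^4\le C\Big(\|\B\|_{\HS}^4+\mu'\sum_k\Big(\sum_l|\B_{kl}|^2\Big)^2+(\mu')^2\sum_{k\ne l}|\B_{kl}|^4\Big).
\end{equation}
If $\E\exp(Y_k^2/D^2)\le2$, the Hanson--Wright inequality \cite{RV1} states that, with $c=c(D)$,
\begin{equation}\label{HW}
\Pb\Big(\Big|\sum_{k,l}\B_{kl}(Y_kY_l-\E Y_kY_l)\Big|>t\Big)\le4\exp\Big(-c\min\Big(\frac{t^2}{\|\B\|_{\HS}^2},\frac t{\|\B\|}\Big)\Big).
\end{equation}
Finally, let $\HH$ be a symmetric $n\times n$ matrix whose upper triangular entries are independent and centered, with $\E\HH_{jk}^4\le4n^{-2}$. Lata\l a's theorem \cite{L}, applied to the two triangular parts, shows that $\E\|\HH\|$ is bounded by an absolute constant.

\subsection{Inequalities for quadratic forms}
Let $\G$ be the resolvent at $z$ of a deterministic real symmetric matrix of order at most $n$. Put $f=z+n^{-1}\Tr\G$ and $U=1+n^{-1}\sum_k|\G_{kk}|^2$, and note that $U\le\im f/v$. Let $\ve$ be formed as in \eqref{eps} from a row $(X_k)$ of entries satisfying $\Cond$.

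\begin{lemma}\label{sb}
With $c,C$ depending on $a$ only,
$$
\Pb\big(\im(f+\ve)\le c\im f\big)\le C\exp(-cnv\im f).
$$
The same bound holds conditionally on any one entry of the row.
\end{lemma}

\begin{proof}
Let $Y$ be the difference of two independent copies of $X_k$. Then $\E|Y|\ge a$ and $\E Y^2=2$, so $\E Y^2\one[|Y|\le4/a]\ge a^2/4$. Hence the characteristic function $\phi_k$ of $X_k$ satisfies $|\phi_k(t)|^2\le1-a^2t^2/12$ for $|t|\le a/4$. It follows that $|\phi_k(t)|\le e^{-cd(t)^2}$ for all $t$, where $d(t):=\min(|t|,a/4-|t|)_+$.

The matrix $\B:=v\im\G$ is real and satisfies $0\le\B\le1$. For a centered Gaussian vector $Z$ with covariance $2\B$,
$$
\E e^{-\langle X,\B X\rangle}=\E\prod_k\phi_k(Z_k)\le\E e^{-cF^2},\qquad F:=\Big(\sum_kd(Z_k)^2\Big)^{1/2}.
$$
Now $F$ is a $1$-Lipschitz function of $Z$, and $\E F^2\ge c\Tr\B$. Gaussian concentration gives $(\E F)^2\ge\E F^2-2$ and $\Pb(F\le\E F/2)\le e^{-(\E F)^2/16}$. Thus $\E e^{-\langle X,\B X\rangle}\le Ce^{-c\Tr\B}$. Conditioning on one entry replaces one factor $\phi_k$ by a number of modulus one, which lowers $\Tr\B$ in this bound by at most $1$.

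Finally, $nv\im(f+\ve)=nv^2+\langle X,\B X\rangle$ and $nv\im f=nv^2+\Tr\B$. Markov's inequality completes the proof.
\end{proof}

\begin{lemma}\label{mom}
We have
$$
\E\psi(|\ve|)+\E\psi(v|\ve'|)\le C\Big(\frac{\im f}{nv}+LU\Big)\le C\mu\,\frac{\im f}{nv}.
$$
\end{lemma}

\begin{proof}
We use $\psi(x+y)\le C(\psi(x)+\psi(y))$. The sum $-n^{-1/2}X_{jj}+\ve_o$ has second moment at most $n^{-1}+2n^{-2}\|\G\|_{\HS}^2\le2\im f/(nv)$. In $\ve_d$, split $X_k^2$ according to whether $X_k^2\le n$, and center both parts. The first part has second moment at most $Ln^{-1}\sum_k|\G_{kk}|^2$. The second has first absolute moment at most $2Ln^{-1}\sum_k|\G_{kk}|$. The same bounds apply to $v\ve'$, since $\|v\G^2\|_{\HS}\le\|\G\|_{\HS}$ and $v|(\G^2)_{kk}|\le|\G_{kk}|$.
\end{proof}

\subsection{An exponential inequality}

\begin{lemma}\label{tilt}
Let $Z\ge0$ be a random variable, let $\theta,t_0,K>0$, and put $w=\exp(\theta\min(Z,t_0))$. If $\E Zw\le K\E w$, then $\Pb(Z\ge t)\le2e^{-\theta t/2}$ for $4K\le t\le t_0$.
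\end{lemma}

\begin{proof}
We have $\E w\le e^{2\theta K}+\E Zw/(2K)\le e^{2\theta K}+\frac12\E w$. So $\E w\le2e^{2\theta K}$, and Markov's inequality applies.
\end{proof}

\end{document}
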